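\documentclass[12pt,leqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[A quantitative Hasse principle]{A sharp quantitative Hasse principle for multinorm equations}
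\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an \'etale algebra $L$ with a cyclic factor over a global field $k$, Bayer-Fluckiger, Lee and Parimala showed that a locally solvable equation $N_{L/k}(x)=c$ is solvable exactly when a certain homomorphism $\alpha_c$ vanishes. We prove a quantitative form of this theorem for every \'etale algebra. Let $n$ be the rank of $L$ and $\Delta$ the norm of its discriminant. If $\alpha_c=0$, the least logarithmic height of a solution exceeds the least height of an adelic solution by at most $n\log\Delta+O_k(n^2)$. Up to an additive constant depending on $k$ and $n$, the coefficient $n$ can be lowered to $(3-2\sqrt2+o(1))n$ over function fields, for products of cyclic extensions of number fields, and in general under the Riemann hypothesis. The constant $3-2\sqrt2$ is optimal whenever $-1$ is not a square in $k$. We obtain similar results for the least solution in terms of $c$ and $\Delta$ alone.

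\medskip
\noindent{\em Keywords:} multinorm equations, heights, local-global principles, Brauer-Manin obstruction

\medskip
\noindent{\em MSC 2020:} 11G35, 11G50, 11D57, 14G12.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Consider a global field $k$, an \'etale $k$-algebra $L$ of rank $n$, and the multinorm equation
\begin{equation}\label{e0}
N_{L/k}(x)=c,
\end{equation}
where $c\in k^\times$. By a theorem of Hasse, local solvability implies solvability when $L$ is a cyclic field extension. For other algebras this may hold or fail, see for example \cite{PR} and \cite{DW}. When $L$ has a cyclic factor, Bayer-Fluckiger, Lee and Parimala \cite{BLP} attach to it a finite group $\Sha(L)$, and to each locally solvable equation \eqref{e0} a character $\alpha_c$ of this group. Their main theorem \cite[Theorem 7.1]{BLP} says that \eqref{e0} is solvable if and only if $\alpha_c=0$. The obstruction group has since been computed for products of cyclic extensions by Lee \cite{Lee} and by Liang, Oki and Yu \cite{LOY}, and described for arbitrary $L$ by Macedo \cite{M}.

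\medskip
These results do not say how large a solution has to be. For quadratic extensions of $\Q$ this is answered by Holzer's theorem \cite{Ho}, and Siegel \cite{Si} bounded a solution for Galois extensions. For arbitrary extensions of number fields, Simon \cite{Sim} found a set of primes that suffices for the denominators. Once the denominators are fixed, Fieker, Jurk and Pohst \cite{FJP} and Akhtari and Vaaler \cite{AV} bound a solution in terms of a system of independent units. The general estimates for the logarithmic heights of such units are powers of the discriminant.

\medskip
We shall see that the right scale is $n\log\Delta_L$, where $\Delta_L$ is the norm of the discriminant of $L/k$. Let $\mu(c)$ be the least logarithmic height of a solution of \eqref{e0}, and let $\mu_\loc(c)\le\mu(c)$ be the corresponding infimum over adelic solutions (see \S1). The difference can be large:

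\medskip
\noindent{\bf Example.} Fix cyclic extensions $A$ and $B$ of $\Q$ of degrees $5$ and $7$. Let $p\equiv7\pmod 8$ be a prime that is inert in both, and set
$$L=A(\sqrt{-1})\times A(\sqrt p)\times B(\sqrt{-p}).$$
Then $n=34$ and $\log\Delta_L=12\log p+O(1)$. We have $\mu_\loc(-1)=0$, while $\mu(-1)=70\log p$, attained at $(1,\sqrt p^{\,7},\sqrt{-p}^{\,-5})$. The ratio $70/12=5.8333\ldots$ should be compared with $34(3-2\sqrt2)=5.8334\ldots$

\medskip
In what follows {\it no factor of $L$ is assumed to be cyclic}; the map $\alpha_c$ is defined in this generality in \S4. For a locally solvable equation we prove that
$$\alpha_c=0\iff \eqref{e0}\text{ has a solution of height at most }\mu_\loc(c)+n\log\Delta_L+\kappa n^2,$$
where $\kappa$ depends only on $k$, and is zero for $\Q$ and $\F_q(t)$ (Theorem \ref{main}).

\medskip
We then determine the best coefficient of $\log\Delta_L$. If $k$ is a function field, or a number field and the generalized Riemann hypothesis holds, then $\alpha_c=0$ implies
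$$\mu(c)\le\mu_\loc(c)+\bigl((3-2\sqrt2)\,n+1+\epsilon\bigr)\log\Delta_L+O_{k,n,\epsilon}(1).$$
Under the same assumptions we have
$$\mu(c)\le 2h(c)+\frac{n^2}4\,r(c)+\Bigl(\frac n4+1+\epsilon\Bigr)\log\Delta_L+O_{k,n,\epsilon}(1),$$
where $h(c)$ is the height of $c$ and $r(c)\le2h(c)$ is the logarithm of the norm of its radical. For {\it products of cyclic extensions} of a number field, both inequalities hold unconditionally with $o(n)$ in place of $1+\epsilon$ (Theorem \ref{cyclic}). Already for these algebras, none of the three constants $3-2\sqrt2$, $\frac14$, $\frac14$ can be lowered, provided that $-1$ is not a square in $k$ (Theorem \ref{sharp}).

\medskip
Two points are left open. For general algebras over number fields, our unconditional coefficient $n$ has the right order of magnitude, but we reach the optimal constants only under the Riemann hypothesis. We also do not know whether $3-2\sqrt2$ is optimal when $-1$ is a square in $k$, nor whether $n/4$ is optimal in characteristic $2$.

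\medskip
Sections 1 and 2 introduce heights and a homomorphism $\partial$ from $(L\otimes L)^\times$ to the norm-one torus, which we use to move from one solution to another. Section 3 measures how far $\partial$ can reduce the valuations of a local solution; the constant $3-2\sqrt2$ comes from there. The map $\alpha_c$ is the subject of Section 4, and the main theorem that of Section 5. Section 6 deals with products of cyclic extensions, and contains the lower bounds.

\medskip
Several ingredients have known origins. The qualitative criterion for general $L$ is a form of the duality theorem for tori (cf.\ \cite{San}), and we do not claim it as new. The map $\partial$ is a symmetric version of the map used in \cite[\S2]{BLP}. The Fourier analysis of \S5.2 is modelled on the random walks on Arakelov class groups of \cite{BDPW}. The example rests on the reciprocity argument of Serre and Tate for biquadratic fields \cite[Exercise 5]{CF}. That the rational points of a torus can miss a coset of the maximal compact subgroup at one place was shown by Colliot-Th\'el\`ene and Suresh \cite{CTS}.

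\section{Notation and basic facts}

\subsection{Id\`eles and discriminants}
We write $L=K_1\times\dots\times K_m$, where the $K_i$ are finite separable extensions of the global field $k$, and $n=\dim_kL$. A place of $L$ is a place of one of the $K_i$. For a place $v$ of $k$, let $|\ |_v$ be the module of $k_v$, and put $L_v=L\otimes_kk_v$. For a place $w$ of $L$ above $v$, put $|x|_w=|N_{L_w/k_v}(x)|_v$. The id\`ele group of $L$ is $I_L=\prod_iI_{K_i}$, and the content of $y_i\in I_{K_i}$ is $|y_i|=\prod_w|y_i|_w$.

If $v$ is finite (that is, non-archimedean), $q_v$ is the order of its residue field, and $\delta_v(L)$ is the valuation of the discriminant of $L_v/k_v$. Set
$$\Delta_L=\prod_vq_v^{\delta_v(L)}=\prod_i\Delta_{K_i},\qquad\gamma=3-2\sqrt2=0.1715\ldots$$

Fix a place $v_0$ of $k$, archimedean if $k$ is a number field. An id\`ele $s=(s_i)\in I_L$ is called a {\it scalar} if each $s_i$ lies in the subgroup $k_{v_0}^\times$ of $I_{K_i}$.

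For a number field $F$, let $D_F$ be the absolute value of its discriminant over $\Q$. For a function field $F$ of genus $g_F$ with $q_F$ constants, let $D_F=q_F^{2g_F-2}$. In both cases $D_F=D_k^{[F:k]}\Delta_F$ when $F/k$ is separable. Set $\kappa=\frac12\log D_k$ if $k$ is a number field, and $\kappa=\frac12\log D_k+\log q_{v_0}$ otherwise. Thus $\kappa=0$ for $\Q$, and for $\F_q(t)$ with $v_0=\infty$.

\subsection{Heights}
For $y=(y_i)\in I_L$, define
$$h^\pm(y_i)=\sum_w\log\max(1,|y_i|_w^{\pm1}),\qquad h(y)=\sum_{i=1}^m\max\bigl(h^+(y_i),h^-(y_i)\bigr).$$
If $x_i\in K_i^\times$, the product formula gives $h^+(x_i)=h^-(x_i)$. This number is the logarithmic Weil height of $x_i$ relative to $K_i$, and it is at least $\bigl|\log|x_i|_w\bigr|$ for each $w$. For $c\in k^\times$, the height $h(c)$ is taken relative to $k$, and we set
$$r(c)=\sum_{\ord_v(c)\ne0}\log q_v\le2h(c).$$
The definitions give
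$$h(y^{-1})=h(y),\qquad h(yy')\le h(y)+h(y'),\qquad h(y)\le\sum_w\bigl|\log|y|_w\bigr|.$$
Moreover, the norm map of a field extension does not increase $h^+$ or $h^-$.

\begin{lemma}\label{scalar}
If $x\in L^\times$ and $s$ is a scalar, then $h(x)\le h(xs)$.
\end{lemma}

\begin{proof}
If $|s_i|_{v_0}\ge1$, then $h^+(x_i)\le h^+(x_is_i)$. Otherwise $h^-(x_i)\le h^-(x_is_i)$. Since $h^+(x_i)=h^-(x_i)$, the lemma follows.
\end{proof}

\begin{lemma}\label{mink}
Let $F/k$ be a finite separable field extension. Every $z\in I_F$ can be written $z=\xi sz'$, where $\xi\in F^\times$, $s$ is a scalar, $|z'|_w\le1$ for all $w$, and
$$h(z')\le\tfrac12\log\Delta_F+\kappa[F:k].$$
\end{lemma}

\begin{proof}
In the number field case, choose $s$ with $|s/z|=D_F^{1/2}$. In the function field case, choose $s$ with $D_F^{1/2}<|s/z|\le D_F^{1/2}q_{v_0}^{[F:k]}$. By Minkowski's theorem, respectively the Riemann-Roch theorem, there is $\xi\in F^\times$ with $|\xi^{-1}|_w\le|s/z|_w$ for all $w$. Then $z'=z/(\xi s)$ has all its absolute values at most $1$, and $h(z')=\log|s/z|$.
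\end{proof}

\subsection{Global and adelic solutions}
Write $N=N_{L/k}$. Let $X_c$ be the variety $N(x)=c$, and let $T=X_1$ be the norm-one torus. Thus $X_c(\A)=\{y\in I_L\mid N(y)=c\}$. At an unramified place every unit is the norm of a unit, so $X_c(\A)$ is non-empty as soon as all the $X_c(k_v)$ are. We set
$$\mu(c)=\inf_{x\in X_c(k)}h(x),\qquad\mu_\loc(c)=\inf_{y\in X_c(\A)}h(y).$$
Clearly $\mu_\loc(c)\le\mu(c)$. By Northcott's theorem, the first infimum is attained if $X_c(k)\ne\emptyset$.

\section{A construction}

Set $E=L\otimes_kL$. Let $N_1,N_2:E\to L$ be the norms for the two $L$-algebra structures of $E$, and put
$$\partial z=N_1(z)/N_2(z).$$
Since $N\circ N_1=N\circ N_2$, the homomorphism $\partial$ maps $E^\times$ to $T(k)$, $E_v^\times$ to $T(k_v)$, and $I_E$ to $T(\A)$. It sends scalars to scalars, and $h(\partial z)\le2h(z)$. If $\iota$ is the automorphism of $E$ exchanging the two copies of $L$, then $\partial(\iota z)=(\partial z)^{-1}$.

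\medskip
Let $\beta(L)$ be the infimum of the real numbers $B$ such that, for every $z\in I_E$, we can write
\begin{equation}\label{beta}
\partial z=\tau st,\qquad\text{with }\tau\in T(k),\ s\text{ a scalar, and }h(t)\le B.
\end{equation}

\begin{lemma}\label{move}
If $x_0\in X_c(k)$ and $z\in I_E$, then $\mu(c)\le h(x_0\,\partial z)+\beta(L)$.
\end{lemma}

\begin{proof}
Given \eqref{beta}, the element $x=x_0\tau$ belongs to $X_c(k)$. By Lemma \ref{scalar}, we have $h(x)\le h(xs)\le h(x_0\,\partial z)+h(t)$.
\end{proof}

\begin{prop}\label{beta1}
We have $\beta(L)\le\frac12\log\Delta_E+\kappa n^2$.
\end{prop}

\begin{proof}
Let $z\in I_E$. Each field factor $F$ of $E$ is a factor of some $K_i\otimes K_j$. Using $\iota$, we may assume without changing $\partial z$ that the component $z_F$ is $1$ when $i>j$. For the other factors, write $z_F=\xi_Fs_Fz'_F$ as in Lemma \ref{mink}, and put $B_F=\frac12\log\Delta_F+\kappa[F:k]$.

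The id\`eles $N_1(z'_F)\in I_{K_i}$ and $N_2(z'_F)\in I_{K_j}$ both satisfy $h^+=0$ and $h^-\le B_F$. Hence $h(\partial z'_F)\le B_F$ if $i=j$, and $h(\partial z'_F)\le2B_F=B_F+B_{\iota F}$ if $i<j$. So \eqref{beta} holds with $t=\prod_F\partial z'_F$, and $h(t)$ is at most the sum of the $B_F$ over all factors of $E$.
\end{proof}

For a finite place $v$, let $\rho_v$ be the sum of the degrees $[L_w:k_v]$ over those $w|v$ that are ramified over $v$.

\begin{lemma}\label{disc}
We have $\rho_v\le2\delta_v(L)$ and $\delta_v(E)\le2n\,\delta_v(L)-\rho_v^2/4$.
\end{lemma}

\begin{proof}
Let $G$ be the group of a finite Galois extension of $k_v$ splitting $L_v$, with ramification groups $G_i$. Let $\Pi$ be the complex permutation representation attached to $L_v$, and let $c_i$ be the codimension of $\Pi^{G_i}$. By \cite[Chapter VI]{Se},
$$\delta_v(L)=\sum_{i\ge0}c_i/[G_0:G_i].$$
The same formula applies to $E$ and $\Pi\otimes\Pi$. The codimension of $(\Pi\otimes\Pi)^{G_i}$ is at most $n^2-(n-c_i)^2=2nc_i-c_i^2$, hence $\delta_v(E)\le2n\,\delta_v(L)-c_0^2$. Finally, if $e_w$ and $f_w$ denote ramification indices and residue degrees, then
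$\delta_v(L)\ge c_0=\sum_{w|v}(e_w-1)f_w\ge\rho_v/2$.
\end{proof}

\section{Valuations of local points}

In this section $v$ is a finite place of $k$. Let $W$ be the set of places of $L$ above $v$, and let $R\subset W$ be the set of ramified ones. Write $n_w=[L_w:k_v]=e_wf_w$, $\delta=\delta_v(L)$ and $\rho=\rho_v$. Since $\rho\le n$ and $\rho\le2\delta$, we have
\begin{equation}\label{rho}
\rho^2\le2n\delta.
\end{equation}

Denote by $[w]$ the basis vectors of $\Z^W$, and set $\|a\|=\sum_w|a_w|$. Define
$$\lambda=\lambda_v:L_v^\times\to\Z^W,\qquad\lambda(x)_w=\ord_v\bigl(N_{L_w/k_v}(x_w)\bigr).$$
Thus $\sum_{w|v}\bigl|\log|x|_w\bigr|=\|\lambda(x)\|\log q_v$. Consider the lattices
$$\Lambda=\Bigl\{a\in\bigoplus_wf_w\Z\ \Big|\ \sum_wa_w=0\Bigr\},\qquad\Lambda_0=\lambda(\partial E_v^\times).$$
We have $\Lambda_0\subset\lambda(T(k_v))\subset\Lambda$. For $a\in\Z^W$, let $d(a)$ be the minimum of $\|\ \|$ on $a+\Lambda_0$. Our aim is the following estimate.

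\begin{prop}\label{local}
Let $a\in\Z^W$.

{\rm(i)} We have $d(a)\le|\sum_wa_w|+n^2/4$.

{\rm(ii)} If $a\in\Lambda$, then $d(a)\le\rho^2/8\le n\delta/4$.

{\rm(iii)} If $a\in\lambda(T(k_v))$, then $d(a)\le\gamma n\delta$.
\end{prop}

For $w\ne w'$, let $g_{ww'}$ be the greatest common divisor of the residue degrees $f_M$, over $k_v$, of the field factors $M$ of $L_w\otimes_{k_v}L_{w'}$.

\begin{lemma}\label{lattice}
{\rm(i)} The vector $g_{ww'}([w]-[w'])$ belongs to $\Lambda_0$.

{\rm(ii)} We have $g_{ww'}\le n_wn_{w'}/\lcm(e_w,e_{w'})$. If $w'\notin R$, then $g_{ww'}=\lcm(f_w,f_{w'})$.

{\rm(iii)} Every element of $\Lambda$ is congruent modulo $\Lambda_0$ to an element supported on $R$.
\end{lemma}

\begin{proof}
The map $\lambda\circ\partial$ sends a uniformizer of $M$ to $f_M([w]-[w'])$, whence (i). We have $e_Mf_M\le n_wn_{w'}$, and $e_M$ is divisible by $e_w$ and $e_{w'}$. If $L_{w'}$ is unramified, then $f_M=\lcm(f_w,f_{w'})$. This proves (ii).

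The vectors $\lcm(f_w,f_{w'})([w]-[w'])$ generate $\Lambda$. Indeed, let $p$ be a prime, and choose $w'$ such that $f_{w'}$ has minimal $p$-adic valuation. Then the vectors $f_w([w]-[w'])$, $w\ne w'$, form a basis of $\Lambda\otimes\Z_{(p)}$, and $\lcm(f_w,f_{w'})/f_w$ is prime to $p$. By (i) and (ii), those generators that are not supported on $R$ lie in $\Lambda_0$. This proves (iii).
\end{proof}

\begin{lemma}\label{plane}
Let $g_1\ge g_2>0$. Every class of $\R^2$ modulo $g_1\Z\times g_2\Z$ contains a pair $(a_1,a_2)$ with $|a_1|+|a_2|+|a_1+a_2|\le g_1+g_2/3$.
\end{lemma}

\begin{proof}
Call the left hand side the length of the pair. Replacing the class by its negative if necessary, we may choose in it a pair with $0\le a_1\le g_1/2$ and $0\le a_2<g_2$. If $a_2\ge g_2/3$, then $(a_1,a_2-g_2)$ has length
$$2\max(a_1,g_2-a_2)\le\max(g_1,4g_2/3)\le g_1+g_2/3.$$
If $a_2<g_2/3$, the pairs $(a_1,a_2)$ and $(a_1-g_1,a_2)$ have lengths $2(a_1+a_2)$ and $2(g_1-a_1)$, whose mean is $g_1+a_2$.
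\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
(i) Pick $w_0\in W$, and write $n_0=n_{w_0}$. By Lemma \ref{lattice}, we may assume that $|a_w|\le g_{ww_0}/2\le n_wn_0/2$ for all $w\ne w_0$. Then
$$\|a\|\le\Bigl|\sum_wa_w\Bigr|+2\sum_{w\ne w_0}|a_w|\le\Bigl|\sum_wa_w\Bigr|+n_0(n-n_0).$$

(ii) We may assume that $a$ is supported on $R$. If $|R|\le1$, then $a=0$. Otherwise, choose $w_0\in R$ of minimal degree $n_0$. For $w\in R\setminus\{w_0\}$ we have $g_{ww_0}\le n_wn_0/2$. The argument of (i) now gives $d(a)\le n_0(\rho-n_0)/2\le\rho^2/8$, and we conclude by \eqref{rho}.

\medskip
(iii) We keep the assumption and the notation of (ii).

\smallskip
{\it Suppose that $|R|\ge3$.} Reduce two of the coordinates $a_w$ with $w\in R\setminus\{w_0\}$ by Lemma \ref{plane}, and the others as before. The function $\max(g_1,g_2)+\frac13\min(g_1,g_2)$ increases with $g_1$ and $g_2$, so we may replace each $g_{ww_0}$ by its upper bound $n_wn_0/2$, which is at least $n_0^2/2$. We obtain
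$$d(a)\le\frac{n_0(\rho-n_0)}2-\frac23\cdot\frac{n_0^2}2=\frac{n_0}2\Bigl(\rho-\frac53n_0\Bigr)\le\frac3{40}\rho^2\le\frac3{20}n\delta\le\gamma n\delta.$$

{\it Suppose that $|R|=2$}, and label its elements $1,2$, with $f_1\le f_2$. We have $d(a)\le g_{12}\le\rho^2/(4\lcm(e_1,e_2))$. If $\lcm(e_1,e_2)\ge3$, this is at most $n\delta/6$. If $e_1=e_2=2$ and the residue characteristic is $2$, then $\delta\ge\rho$, and it is at most $n\delta/8$. Both bounds are smaller than $\gamma n\delta$. We may therefore assume that $e_1=e_2=2$, that the residue characteristic is odd, and that $a\notin\Lambda_0$.

Put $l=\lcm(f_1,f_2)$. Each factor of $L_1\otimes L_2$ is a compositum of two ramified quadratic extensions of the unramified extension of degree $l$, so $g_{12}$ divides $2l$. By Lemma \ref{lattice} (iii), the group $\Lambda/\Lambda_0$ has order $2$, and $a\equiv l([1]-[2])$. In particular,
\begin{equation}\label{first}
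d(a)\le2f_1f_2.
\end{equation}

We claim that $W\ne R$. Each $L_i$ is obtained from an unramified extension by adjoining $\sqrt{\varpi u}$, with $\varpi$ a uniformizer of $k_v$ and $u$ a unit. The square class of $u$ is Galois invariant, so $L_i/k_v$ is Galois. Its group is a central extension of a cyclic group, hence is abelian. By local class field theory, the norm groups of $L_1$ and $L_2$ intersect in the norm group of $L_1L_2$. If $W=R$, this shows that $\lambda(T(k_v))\subset\Lambda_0$, contrary to our assumption.

So there is an unramified place in $W$, which we label $3$. By Lemma \ref{lattice}, $\Lambda_0$ contains $\lcm(l,f_3)([i]-[3])$ for $i=1,2$, and hence $\lcm(l,f_3)([1]-[2])$. Therefore $\lcm(l,f_3)/l$ is even. This means that $f_3=2r$, where $r$ is divisible by the $2$-parts of $f_1$ and $f_2$. For $i=1,2$, let $b_i$ be the product of $r$ and the odd part of $f_i$. Then $f_i$ divides $b_i$, and $f_3$ divides $b_1\pm b_2$. So the vectors
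$$u_\pm=b_1[1]\pm b_2[2]-(b_1\pm b_2)[3]$$
lie in $\Lambda$. Their sum $2b_1([1]-[3])$ lies in $\Lambda_0$.

If $u_-\notin\Lambda_0$, then $a\equiv u_-$, and $d(a)\le\|u_-\|=2\max(b_1,b_2)$. If $u_-\in\Lambda_0$, then also $u_+\in\Lambda_0$. Subtracting multiples of $u_+$ and $u_-$ from $a$, we can then achieve $|a_1|/b_1+|a_2|/b_2\le1$, so that $\|a\|\le2(|a_1|+|a_2|)\le2\max(b_1,b_2)$. In both cases
\begin{equation}\label{second}
d(a)\le2rf_2.
\end{equation}

Let $s=\min(r,f_1)$. By \eqref{first} and \eqref{second}, we have $d(a)\le2sf_2$. On the other hand, $n\ge2f_1+2f_2+2r$ and $\delta=f_1+f_2$, so
$$n\delta\ge2(2s+f_2)(s+f_2)=2(2s^2+f_2^2+3sf_2)\ge(3+2\sqrt2)\,2sf_2.$$
As $\gamma^{-1}=3+2\sqrt2$, the proof is complete.
\end{proof}

\section{The Brauer-Manin map}

Let $G(L)$ be the group of continuous homomorphisms $\chi:I_L\to\R/\Z$ that vanish on $L^\times$ and on every $T(k_v)$. By continuity, they vanish on $T(\A)$. Let $D(L)$ be the subgroup formed by the $\psi\circ N$, where $\psi$ is a character of $C_k=I_k/k^\times$, and set
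$$\Sha(L)=G(L)/D(L).$$
If $y\in X_c(\A)$ and $\chi\in G(L)$, put
$$\alpha_c(\chi)=\chi(y)=\sum_v\chi(y_v).$$
This does not depend on $y$, and it vanishes for $\chi\in D(L)$. So $\alpha_c$ is a character of $\Sha(L)$.

\begin{prop}\label{dual}
The map $c\mapsto\alpha_c$ induces a perfect pairing between $(k^\times\cap N(I_L))/N(L^\times)$ and $\Sha(L)$.
\end{prop}

\begin{proof}
The first group is the Tate-Shafarevich group of $T$, which is finite. The norm identifies it with $H_1/H_0$, where
$$H_1=N^{-1}(k^\times),\qquad H_0=N^{-1}(N(L^\times))=L^\times T(\A).$$
These subgroups of $I_L$ are closed, because $k^\times$ is discrete in $I_k$. The annihilator of $H_0$ is $G(L)$. The map $N:I_L\to I_k$ is open, so it identifies $I_L/H_1$ with an open subgroup of $C_k$. Hence the annihilator of $H_1$ is $D(L)$. Now apply Pontryagin duality.
\end{proof}

\begin{remark}
Suppose that $K_1/k$ is cyclic of prime power degree. An element $(a_2,\dots,a_m)$ of the group $G$ of \cite[\S5.1]{BLP} defines the character
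$$y\mapsto\sum_v\sum_{i\ge2}a_i\inv_v\bigl(K_1,N_{K_i/k}(y_{i,v})\bigr).$$
It vanishes on $L^\times$ by reciprocity. The computation in \cite[\S6.2]{BLP} shows that its component at $v$ depends only on $N(y_v)$, so it belongs to $G(L)$. Its value on $X_c(\A)$ is by definition that of the map $\alpha_c$ of \cite{BLP}. Since both pairings are perfect, our $\Sha(L)$ and $\alpha_c$ are identified with theirs. A cyclic factor of arbitrary degree is treated one prime at a time.
\end{remark}

\section{Necessary and sufficient condition for a small solution}

We say that (RH) holds if $k$ is a function field, or if $k$ is a number field and the Riemann hypothesis holds for the $L$-functions of all unramified unitary Hecke characters of the factors of $L\otimes_kL$. Our main result is the following.

\begin{theo}\label{main}
Let $L$ be an \'etale algebra of rank $n$ over a global field $k$, and let $c\in k^\times$. Then $X_c(k)\ne\emptyset$ if and only if $X_c(k_v)\ne\emptyset$ for all $v$ and $\alpha_c=0$. When this is so, we have
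\begin{align}
\mu(c)&\le\mu_\loc(c)+\theta\log\Delta_L+C,\label{A}\\
\mu(c)&\le2h(c)+\frac{n^2}4\,r(c)+\theta'\log\Delta_L+C,\label{B}
\end{align}
with the following values of the constants.

\smallskip
{\rm(a)} In all cases, one may take $\theta=\theta'=n$ and $C=\kappa n^2$.

\smallskip
{\rm(b)} If {\rm(RH)} holds and $\epsilon>0$, one may take
$$\theta=(3-2\sqrt2)\,n+1+\epsilon,\qquad\theta'=\frac n4+1+\epsilon,$$
with $C$ depending only on $k$, $n$ and $\epsilon$.
\end{theo}

The first assertion is contained in Proposition \ref{dual}. From now on we assume that $X_c(k)\ne\emptyset$.

\subsection{The general case}
Set $\sigma(L)=\frac18\sum_v\rho_v^2\log q_v$. By \eqref{rho} we have $\sigma(L)\le\frac n4\log\Delta_L$.

\begin{prop}\label{reduction}
We have
\begin{align*}
\mu(c)&\le\mu_\loc(c)+\min\bigl(\sigma(L),\gamma n\log\Delta_L\bigr)+\beta(L),\\
\mu(c)&\le2h(c)+\frac{n^2}4\,r(c)+\sigma(L)+\beta(L).
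\end{align*}
\end{prop}

\begin{proof}
Let $t\in I_L$. For each finite $v$, choose $z_v\in E_v^\times$ with $\|\lambda_v(t_v\,\partial z_v)\|=d(\lambda_v(t_v))$, taking $z_v=1$ when $\lambda_v(t_v)=0$. If $v$ is archimedean, the vectors $(\log|\partial z_v|_w)_{w|v}$ fill the hyperplane of vectors of sum zero. So we can choose $z_v$ such that $|t_v\,\partial z_v|_w=1$ for all $w|v$ but one. This defines $z\in I_E$ with
\begin{equation}\label{red}
h(t\,\partial z)\le\sum_{v\text{ finite}}d(\lambda_v(t_v))\log q_v+\sum_{v\text{ arch.}}\bigl|\log|N(t)|_v\bigr|.
\end{equation}

Let $x_0\in X_c(k)$ and $y\in X_c(\A)$. Apply \eqref{red} to $t=x_0/y\in T(\A)$. By Proposition \ref{local} (ii) and (iii), we get
$$h(x_0\,\partial z)\le h(y)+h(t\,\partial z)\le h(y)+\min\bigl(\sigma(L),\gamma n\log\Delta_L\bigr).$$
Lemma \ref{move} gives the first inequality.

Next apply \eqref{red} to $t=x_0$. We use Proposition \ref{local} (i) at the places where $\ord_v(c)\ne0$, and (ii) at the other finite places. Since $\sum_v\bigl|\log|c|_v\bigr|=2h(c)$, we get $h(x_0\,\partial z)\le2h(c)+\frac{n^2}4r(c)+\sigma(L)$. We conclude again by Lemma \ref{move}.
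\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(a)}]
By Proposition \ref{beta1} and Lemma \ref{disc},
$$\sigma(L)+\beta(L)\le\sum_v\Bigl(\frac{\rho_v^2}8+\frac{\delta_v(E)}2\Bigr)\log q_v+\kappa n^2\le n\log\Delta_L+\kappa n^2.$$
Now apply Proposition \ref{reduction}.
\end{proof}

Since this bound is uniform in $n$, it has the following consequence.

\begin{coro}
Given $c\in\Q^\times$ and the list of coefficients of a monic separable polynomial $\Phi\in\Z[X]$ of arbitrary degree, the problem of deciding whether $c$ is a norm from $L=\Q[X]/(\Phi)$ lies in {\rm NP}.
\end{coro}

\begin{proof}
As $\Delta_L\le|\mathrm{disc}\,\Phi|$, a solvable equation has a solution $x$ whose height $B$ is bounded by a polynomial in the length of the input. There is a positive integer $q\le e^B$ such that $qx$ is integral, and the complex conjugates of $x$ have absolute value at most $e^B$. The element $\mathrm{disc}(\Phi)\,qx$ lies in $\Z[X]/(\Phi)$, and by Lagrange interpolation its coefficients have polynomial length. The norm of $x$ is a determinant, and can be checked in polynomial time.
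\end{proof}

\subsection{The case where the Riemann hypothesis holds}
In this subsection, implied constants depend only on $k$ and $n$, and characters take their values in the unit circle. Set $\ell=3+\log\Delta_L$. By Proposition \ref{reduction}, Theorem \ref{main} (b) is a consequence of the following bound.

\begin{prop}\label{beta2}
If {\rm(RH)} holds, then $\beta(L)\le\log\Delta_L+O(\log\ell)$.
\end{prop}

Let $I_L^1$ be the group of id\`eles all of whose components $y_i$ have content $1$, and define $I_E^1$ likewise. Fix a finite place $v_1$ of $k$ modulo which the roots of unity of $k$ remain distinct. Let $U$ be the group of $u\in I_L$ such that $|u|_w=1$ for all $w$, and such that $N(u)$ is congruent to $1$ at $v_1$. We work in the compact group
$$P=I_L^1/L^\times U.$$

Let $V$ be the space of real vectors $\xi=(\xi_w)$, indexed by the archimedean places of $L$, whose sum over the places of each $K_i$ is zero. In the function field case, $V=0$. Let $\exp\xi\in I_L^1$ be the id\`ele which is $1$ at the finite places, and is a positive real number with $\log|\exp\xi|_w=\xi_w$ at the others. The map $\exp:V\to P$ is a local isomorphism, and it transports Lebesgue measure to a Haar measure on $P$ (the counting measure if $V=0$). For a character $\chi$ of $P$, define $t_\chi\in V$ by $\chi(\exp\xi)=e^{i\langle t_\chi,\xi\rangle}$.

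\begin{lemma}\label{volume}
We have $\vol(P)\le\Delta_L^{1/2}\ell^{O(1)}$.
\end{lemma}

\begin{proof}
Up to a bounded factor, $\vol(P)$ is the product of the class numbers and regulators of the $K_i$, the regulator of a function field being $1$. For a number field $F$ of bounded degree, the class number times the regulator is $\ll D_F^{1/2}(\log3D_F)^{[F:\Q]-1}$, by Landau's bound (see \cite[Theorem 6.5]{Len}).

For a function field $F=K_i$, each divisor class of degree $2g_F$ contains at least $q_F^{g_F}$ effective divisors. With $Y=q_F^{2g_F}$ and $s=1+1/\log3Y$, the number of effective divisors of this degree is at most
$$Y^s\zeta_F(s)\le Y^s\zeta_k(s)^n\ll Y(\log3Y)^n.$$
So the class number is $\ll Y^{1/2}(\log3Y)^n$, and $Y\ll\Delta_F$.
\end{proof}

\begin{lemma}\label{primes}
Assume {\rm(RH)}. There is $C_0=C_0(k,n)$ with the following property. Let $F$ be a factor of $E$, and let $Y\ge\ell^{C_0}$. Then there is a random id\`ele $z\in I_F^1$, taking finitely many values, such that $h(z)\le\log Y+O(1)$ and
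$$|\Ex\,\chi(\partial z)|\ll Y^{-1}\bigl(\ell+\log Y+\log(1+|t_\chi|)\bigr)^4$$
for every character $\chi$ of $P$ that is not trivial on $\partial I_F^1$.
\end{lemma}

\begin{proof}
Write $\mathcal L$ for the expression in brackets. By Lemma \ref{disc}, $\log\Delta_F\ll\ell$. The character $\psi=\chi\circ\partial$ of $I_F^1$ is trivial on $F^\times$. It is also trivial on the id\`eles of absolute value $1$ everywhere, since $\partial$ maps these into $U$. Extend $\psi$ to a unitary character of $I_F$, trivial on $\R_{>0}\subset k_{v_0}^\times$ in the number field case. Then $\psi$ is an unramified Hecke character with archimedean parameters $O(|t_\chi|)$. It is not trivial on $I_F^1$, so its $L$-function is entire.

In the number field case, let $\mathcal P$ be the set of primes $\p$ of $F$ with $Y<\mathrm N\p\le2Y$. In the function field case, let $\mathcal P$ be the set of places of degree $d$, where $d$ is minimal with $q_F^d\ge Y$. We use the prime number theorem under the Riemann hypothesis \cite[Theorem 5.15]{IK}, respectively Weil's theorem \cite[Chapters 5 and 9]{R}. For $C_0$ large enough, they give
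\begin{equation}\label{pnt}
\sum_{\p\in\mathcal P}\log\mathrm N\p\ge Y/2,\qquad\sum_{\p\in\mathcal P}\psi(\p)\log\mathrm N\p\ll Y^{1/2}\mathcal L^2.
\end{equation}

Let $z_\p$ be the id\`ele given by a uniformizer at $\p$. In the number field case, multiply it by the positive real scalar that makes its content $1$. Choose $\p,\p'\in\mathcal P$ independently, with probabilities proportional to $\log\mathrm N\p$, and set $z=z_\p/z_{\p'}$. Then $z\in I_F^1$ and $h(z)\le\log Y+O(1)$. Moreover $\Ex\,\psi(z)=|\Ex\,\psi(\p)|^2\ll Y^{-1}\mathcal L^4$ by \eqref{pnt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{beta2}]
{\it Reduction to $I_E^1$.} In the number field case, every element of $I_E$ is a scalar times an element of $I_E^1$. In the function field case, a scalar makes the degree of each component bounded. By \eqref{pnt}, each factor of $E$ has two places of consecutive degrees and of norms $\ell^{O(1)}$, and hence an id\`ele of degree $1$ and height $O(\log\ell)$. So, at the cost of $O(\log\ell)$, it suffices to establish \eqref{beta} for $z\in I_E^1$.

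\medskip
{\it A test function.} By Northcott's theorem, there is $\eta=\eta(k,n)>0$ such that an element of $k$ or of some $K_i$, which is a unit at all finite places and has height at most $n^2\eta$, is a root of unity. In particular, $\exp:V\to P$ is injective on the ball $\mathcal B=\{\xi\mid\sum_w|\xi_w|<\eta\}$.

For each of the finitely many possibilities for $V$, fix a smooth function $\varphi\ge0$ with compact support in $\mathcal B$, with $\varphi(0)=1$, and with non-negative Fourier transform. A multiple of the convolution square of an even bump function will do. View $\varphi$ as a function on $P$, zero outside $\exp\mathcal B$, and write $\varphi=\sum_\chi b_\chi\chi$. Evaluating $\varphi$ and its Laplacian at the origin, we find
$$b_\chi\ge0,\qquad\sum_\chi b_\chi=1,\qquad\sum_\chi b_\chi|t_\chi|^2\ll1.$$
The coefficient of the trivial character satisfies $b_1\gg1/\vol(P)$. By Lemma \ref{volume}, there is therefore $H$ with $\log(1+H)\ll\ell$ and
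\begin{equation}\label{tail}
\sum_{|t_\chi|>H}b_\chi\le b_1/4.
\end{equation}

{\it A filtration.} Let $F_1,\dots,F_r$ be the factors of $E$, so that $r\le n^2$. Let $P_j\subset P$ be the compact subgroup generated by the images of $\partial I_{F_1}^1,\dots,\partial I_{F_j}^1$, with $P_0=1$. The average of the translates of $\varphi$ under $P_j$ is
$$\varphi_j=\sum_{\chi\in P_j^\perp}b_\chi\chi.$$
Put $S_j=\varphi_j(1)$, so that $1=S_0\ge S_1\ge\dots\ge S_r\ge b_1$. Put $Y_j=\ell^{C_1}S_{j-1}/S_j$, and let $z_j$ be the random id\`ele given by Lemma \ref{primes} for $F_j$ and $Y_j$. We have $\log Y_j\le C_1\log\ell+O(\ell)$ and $\ell\ge3$. So if $C_1=C_1(k,n)$ is large enough, then
\begin{equation}\label{gap}
|\Ex\,\chi(\partial z_j)|\le\frac{S_j}{4S_{j-1}}\qquad\text{for }\chi\in P_{j-1}^\perp\setminus P_j^\perp\text{ with }|t_\chi|\le H.
\end{equation}

Let $a\in P_j$. We have
$$\Ex\,\varphi_{j-1}(a/\partial z_j)=\sum_{\chi\in P_{j-1}^\perp}b_\chi\,\chi(a)\,\overline{\Ex\,\chi(\partial z_j)}.$$
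The characters in $P_j^\perp$ contribute $S_j$. By \eqref{tail} and \eqref{gap}, the others contribute at most $S_j/2$ in absolute value. Hence $\varphi_{j-1}(a/\partial z_j)>0$ for some value of $z_j$. For this value we can write
$$a=\partial z_j\cdot\exp\xi_j\cdot a',\qquad\text{with }\xi_j\in\mathcal B\text{ and }a'\in P_{j-1}.$$

{\it Conclusion.} Let $z\in I_E^1$. The class of $\partial z$ lies in $P_r$. Applying the last step for $j=r,\dots,1$, we obtain
$$\partial z=\tau t,\qquad t=u\cdot\exp\Bigl(\sum_j\xi_j\Bigr)\cdot\prod_j\partial z_j,$$
with $\tau\in L^\times$ and $u\in U$. Taking norms, we see that $N(\tau)$ is a unit at all finite places, has height at most $n^2\eta$, and is congruent to $1$ at $v_1$. By the choice of $\eta$ and $v_1$, we get $N(\tau)=1$. Finally, the product of the $Y_j$ telescopes, and
$$h(t)\le2\sum_j\log Y_j+O(1)\le2\log(1/b_1)+O(\log\ell)\le\log\Delta_L+O(\log\ell)$$
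by Lemma \ref{volume}. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\section{Products of cyclic extensions}

We now assume that {\it every $K_i/k$ is cyclic}. In this case the Riemann hypothesis can be avoided, and the constants of Theorem \ref{main} (b) are approached by examples. We prove the following two results.

\begin{theo}\label{cyclic}
Let $k$ be a global field, and let $\epsilon>0$. There is $n_0=n_0(k,\epsilon)$ with the following property. If $L$ is a product of cyclic extensions of total degree $n\ge n_0$, and if $X_c(\A)\ne\emptyset$ and $\alpha_c=0$, then \eqref{A} and \eqref{B} hold with
$$\theta=(3-2\sqrt2+\epsilon)\,n,\qquad\theta'=\Bigl(\frac14+\epsilon\Bigr)n,\qquad C=C(k,n,\epsilon).$$
\end{theo}

\begin{theo}\label{sharp}
Let $k$ be a global field. In each of the following cases there is a sequence of pairs $(L,c)$ with the stated properties, where $L$ is a product of at most three cyclic extensions of total degree $n$, and $c\in N(L^\times)$.

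\smallskip
{\rm(a)} If $4$ divides $n$: the algebra $L$ is fixed, $r(c)=h(c)+O(1)\to\infty$, and
$$\mu(c)\ge\Bigl(\frac{n^2}4-\frac n2-1\Bigr)r(c)-O(1).$$

{\rm(b)} If $8$ divides $n$ and $\mathrm{char}\,k\ne2$: the element $c$ is fixed, $\Delta_L\to\infty$, and
$$\mu(c)\ge\Bigl(\frac n4-\frac4n\Bigr)\log\Delta_L-O(1).$$

{\rm(c)} If $n=4a+2b$ with $a,b$ odd, positive and coprime, and $-1$ is not a square in $k$: we have $c=-1$, $\mu_\loc(c)=0$, $\Delta_L\to\infty$, and
$$\mu(c)\ge(3-2\sqrt2)\Bigl(n-\frac{2(b-a\sqrt2)^2}{a+b}\Bigr)\log\Delta_L-O(1).$$
\end{theo}

In (c) one may take for $(a,b)$ the solutions of $b^2-2a^2=-1$, and the correction term then tends to $0$. So in cases (b) and (c), for infinitely many $n$, the coefficients $\theta'$ and $\theta$ of Theorem \ref{main} (b) are within $1+\epsilon+o(1)$ of the best possible ones.

\subsection{The upper bound}
For function fields, Theorem \ref{cyclic} follows from Theorem \ref{main} (b). So let $k$ be a number field. We use Linnik's theorem for ray classes \cite{W}: there is $b_k>0$, depending only on $k$, such that every narrow ray class modulo an ideal $\ff$ contains a prime ideal of norm at most $(2\,\mathrm N\ff)^{b_k}$.

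\begin{lemma}\label{linnik}
Let $F/k$ be an abelian extension, and let $\ff$ be the finite part of its conductor. Every class in $C_k$ that is a norm from $F$ is represented by $N_{F/k}(sz)$, where $s\in I_F$ is a scalar and $h(z)\le b_k\log\mathrm N\ff+O_{k,[F:k]}(1)$.
\end{lemma}

\begin{proof}
By Linnik's theorem the class is represented by $\varpi_\p u$. Here $\varpi_\p$ is a uniformizer at a prime $\p\nmid\ff$ with $\mathrm N\p\le(2\,\mathrm N\ff)^{b_k}$, and $u$ is a unit at the finite places, congruent to $1$ modulo $\ff$, and positive at the real places.

We have $u=N_{F/k}(\tilde u)$, where $\tilde u$ is a unit at the finite places, and has as archimedean part an $[F:k]$-th root of that of $u$ in $(k\otimes\R)^\times$. By Dirichlet's unit theorem for $k$, the id\`ele $\tilde u$ is the product of a unit of $k$, a scalar $s$, and an id\`ele $z_0$ of bounded height. The class of $\varpi_\p$ is a norm, so $\p$ splits completely in $F$. Hence $\varpi_\p$ is the norm of an id\`ele $z_1$ of height $\log\mathrm N\p$. Take $z=z_0z_1$.
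\end{proof}

Order the factors so that $\Delta_{K_1}\le\dots\le\Delta_{K_m}$. Let $\mathcal N_i\subset C_k$ be the norm group of $K_i$. For $i\ne j$, let $Q_{ij}=Q_{ji}$ be the subgroup of $C_k^m$ formed by the elements with entry $\xi$ at $i$, entry $\xi^{-1}$ at $j$, and $1$ elsewhere, where $\xi\in\mathcal N_i\cap\mathcal N_j$. Let $Q$ be the subgroup generated by all the $Q_{ij}$. The next lemma shows that few of them are needed.

\begin{lemma}\label{sunflower}
Let $M\ge1$ be an integer. There are subsets $J_j\subset\{1,\dots,j-1\}$, with $|J_j|\le n/M+M!\,(M+1)^M$, such that the groups $Q_{ij}$ with $i\in J_j$ and $1\le j\le m$ generate $Q$.
\end{lemma}

\begin{proof}
A {\it sunflower} is a family of distinct sets whose pairwise intersections are all equal. By a theorem of Erd\H{o}s and Rado \cite{ER}, any family of more than $M!\,(M+1)^M$ distinct sets of size at most $M$ contains a sunflower with $M+2$ members.

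Fix $j$. For $i<j$, let $Z_i$ be the group of characters of $\mathcal N_j$ trivial on $\mathcal N_i\cap\mathcal N_j$; its order is at most $[K_i:k]$. Call $i$ small if $[K_i:k]\le M$. Choose a maximal set $J'$ of small indices $i<j$ such that the $Z_i$, $i\in J'$, are distinct and contain no sunflower with $M+2$ members. Let $J_j$ consist of $J'$ and of the indices $i<j$ that are not small. The bound on $|J_j|$ is then satisfied.

Let $i<j$ with $i\notin J_j$. We claim that $\bigcap_{l\in J'}Z_iZ_l=Z_i$. This is clear if $Z_i=Z_l$ for some $l\in J'$. Otherwise, by maximality, $Z_i$ forms a sunflower with $M+1$ of the $Z_l$, $l\in J'$. If $\chi$ lies in the intersection, each of these $Z_l$ meets the coset $\chi Z_i$, which has at most $M$ elements. So two of them have a common element in $\chi Z_i$. By the sunflower property this element lies in $Z_i$, and hence $\chi\in Z_i$.

By duality, $\mathcal N_i\cap\mathcal N_j$ is generated by the groups $\mathcal N_i\cap\mathcal N_l\cap\mathcal N_j$ with $l\in J'$. Therefore $Q_{ij}\subset\prod_{l\in J'}Q_{il}Q_{lj}$. As $i,l<j$, the lemma follows by induction on $j$.
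\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $\nu:I_L\to C_k^m$ send $y$ to the family of classes of the $N_{K_i/k}(y_i)$. Let $z\in I_E$. Then $\nu(\partial z)\in Q$, and we write it as a product of elements of the groups $Q_{ij}$, $i\in J_j$.

The compositum $K_iK_j$ is a factor of $K_i\otimes K_j$. Its norm group is $\mathcal N_i\cap\mathcal N_j$, and its conductor has norm at most $\Delta_{K_i}\Delta_{K_j}\le\Delta_{K_j}^2$. Applying Lemma \ref{linnik} to each pair $(i,j)$ with $i\in J_j$, we find a scalar $s\in I_E$ and $z'\in I_E$ such that $\nu(\partial z)=\nu(\partial(sz'))$ and
$$h(z')\le2b_k\max_j|J_j|\cdot\log\Delta_L+O_{k,n}(1).$$

Set $y=\partial(z/(sz'))$. Each $N_{K_i/k}(y_i)$ lies in $k^\times$, so by Hasse's theorem it is the norm of some $\tau_i\in K_i^\times$. Let $\sigma_i$ generate $\mathrm{Gal}(K_i/k)$. By Hilbert's Theorem 90 for id\`eles, $y_i=\tau_i\cdot t_i/\sigma_i(t_i)$ with $t_i\in I_{K_i}$.

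Apply Lemma \ref{mink} to $t_i$. Scalars are fixed by $\sigma_i$, and the global factor can be absorbed into $\tau_i$. So we may assume that $h^+(t_i)=0$ and $h^-(t_i)\le\frac12\log\Delta_{K_i}+\kappa[K_i:k]$; the same number then bounds $h(t_i/\sigma_i(t_i))$. The element $\tau=(\tau_i)$ satisfies $N(\tau)=N(y)=1$. Since $\partial z=y\cdot\partial s\cdot\partial z'$, we have shown that
$$\beta(L)\le\Bigl(\frac12+4b_k\Bigl(\frac nM+M!\,(M+1)^M\Bigr)\Bigr)\log\Delta_L+O_{k,n}(1).$$
Choose $M>8b_k/\epsilon$. For $n$ large enough, the coefficient of $\log\Delta_L$ is at most $\epsilon n$, and we conclude by Proposition \ref{reduction}.
\end{proof}

\subsection{The lower bounds}
Let $a$ and $b$ be odd coprime positive integers, and fix cyclic extensions $A$ and $B$ of $k$ of degrees $a$ and $b$. The examples depend on a finite place $v$, inert in $A$ and $B$, with $q_v\to\infty$. Implied constants do not depend on $v$, and $\varpi_v$ denotes a uniformizer at $v$, viewed as an id\`ele.

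In each example, every $K_i$ has a single place above $v$. So if $x\in X_c(k)$ and $c_i=N_{K_i/k}(x_i)$, then
\begin{equation}\label{lower}
h(x)\ge\sum_i|\ord_v(c_i)|\log q_v.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp} {\rm(a)} and {\rm(b)}]
Take $b=a+2$. Lemma \ref{mink}, applied to $k$ and $\varpi_v^{-1}$, gives an element $\pi=\varpi_vsz'$ of $k^\times$. For $q_v$ large we have $\ord_v(\pi)=1$, and $\pi$ is a unit outside $v$ and a fixed finite set. By Lemma \ref{scalar}, both $h(\pi)$ and $r(\pi)$ are equal to $\log q_v+O(1)$.

\medskip
(a) Let $L=A\times B$ and $c=\pi$, so that $n=2a+2$. As the degrees are coprime, $c$ is a norm. For any solution, $\ord_v(c_1)$ is a multiple of $a$, $\ord_v(c_2)$ is a multiple of $b$, and their sum is $1$. Their difference is therefore odd, congruent to $-1$ modulo $a$, and congruent to $1$ modulo $b$. So it is congruent to $ab-(a+1)$ modulo $2ab$, and its absolute value is at least
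$$ab-(a+1)=\frac{n^2}4-\frac n2-1.$$
Now apply \eqref{lower}.

\medskip
(b) Fix a non-square $u\in k^\times$. By Chebotarev's theorem we may require that $u$ is a non-square unit at $v$, and that $q_v$ is odd. Let
$$L=A(\sqrt\pi)\times B(\sqrt{u\pi}),\qquad c=u^{ab}.$$
Then $n=4(a+1)$ and $\log\Delta_L=(a+b)\log q_v+O(1)$. The element $(\sqrt\pi^{\,-b},\sqrt{u\pi}^{\,a})$ is a solution.

A unit of $k_v$ that is a norm from a ramified quadratic extension is a square, and $c$ is not a square at $v$. So for any solution, the integer $\ord_v(c_1)=-\ord_v(c_2)$ is non-zero. It is divisible by both $a$ and $b$, and \eqref{lower} gives $\mu(c)\ge2ab\log q_v$. It remains to note that $2ab/(a+b)=n/4-4/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} {\rm(c)}]
Let $(\ ,\ )_{v'}$ be the quadratic Hilbert symbol at a place $v'$. Since $-1$ is not a square in $k$, there are a place $v_1$ and an element $u\in k^\times$ with $(u,u)_{v_1}=(u,-1)_{v_1}=-1$. Let $S$ be a finite set of places containing $v_1$, the archimedean and dyadic places, and those where $u$ is not a unit.

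The group $\mathcal H=k^\times I_k^2\prod_{v'\notin S}O_{v'}^\times$ is open of finite index in $I_k$, and its class field has degree a power of $2$. Let $u_1$ be the id\`ele equal to $u$ at $v_1$ and to $1$ elsewhere. By Chebotarev's theorem, there are infinitely many $v\notin S$, inert in $A$ and $B$, with $\varpi_vu_1\in\mathcal H$. For each of them we obtain $\pi\in k^\times$ such that
\begin{itemize}
\item $u\pi$ is a square at $v_1$, and $\pi$ is a square at the other places of $S$;
\item $\pi$ has odd valuation at $v$, and even valuation at the other places outside $S$.
\end{itemize}
Thus at every place $v'\ne v$, one of $u$, $\pi$, $u\pi$ is a square. By reciprocity $(u,\pi)_v=(u,\pi)_{v_1}=-1$, so $u$ is not a square at $v$. Set
$$L=A(\sqrt u)\times A(\sqrt{u\pi})\times B(\sqrt\pi).$$
The three factors have residue degrees $2a$, $a$, $b$ at $v$, and
$$\log\Delta_L=(a+b)\log q_v+O(1).$$
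The element $(\sqrt u^{\,b},\sqrt{u\pi}^{\,-b},\sqrt\pi^{\,a})$ has norm $(-1)^{ab}=-1$.

\medskip
We check that $\mu_\loc(-1)=0$. Outside $S$, the extension $k(\sqrt u)$ is unramified, so $-1$ is locally the norm of a unit from it. At a place of $S$, one of the three quadratic extensions splits, and $-1$ is the norm of $(-1,1)$. Since $a$ and $b$ are odd, these elements still have norm $-1$ when viewed in the corresponding factor of $L$. We obtain a point of $X_{-1}(\A)$ of absolute value $1$ at every place.

\medskip
Now let $x\in X_{-1}(k)$. Then $c_1c_2c_3=-1$, and the symbols $(u,c_1)$, $(u\pi,c_2)$, $(\pi,c_3)$ are trivial everywhere. If $u$ or $u\pi$ is a square at $v'$, it follows that $(u,c_3)_{v'}=1$. If $\pi$ is a square at $v'$, it follows that $(u,c_3)_{v'}=(u,-1)_{v'}$. Since $(u,-1)_{v'}=1$ outside $S$, we find that
$$(u,-c_3)_{v'}=1\quad\text{for }v'\ne v,v_1,\qquad(u,-c_3)_{v_1}=-1.$$
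By reciprocity $(u,-c_3)_v=-1$, so $\ord_v(c_3)$ is odd, and in particular non-zero. This integer is divisible by $b$. It equals $-\ord_v(c_1c_2)$, so it is also divisible by $a$. By \eqref{lower}, we get $\mu(-1)\ge2ab\log q_v$. The theorem follows from the identity
$$\frac{2ab}{a+b}=(3-2\sqrt2)\Bigl(4a+2b-\frac{2(b-a\sqrt2)^2}{a+b}\Bigr).\qedhere$$
\end{proof}

The example of the introduction is the case $k=\Q$, $(a,b)=(5,7)$, $u=-1$, $v_1=\infty$, $S=\{2,\infty\}$ and $\pi=-p$.

\end{document}
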